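\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{trm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{mtrm}{Main Theorem}
\begin{document}
\begin{center}
\textbf{\LARGE On the Gromov-Hausdorff Limits of\\[0.2cm]Compact Polyhedra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the Gromov-Hausdorff limits of length metrics on a fixed compact polyhedron which has no local cut points and is not a surface. Such a polyhedron is as flexible as a manifold of high dimension, even if it is 2-dimensional. For instance, every simply connected compact length space is a limit of piecewise flat metrics on three squares with a common edge. For arbitrary compact polyhedra we reduce the problem to surfaces and decide exactly when the limits have bounded dimension.
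\end{abstract}

\section{Introduction}
Call a compact metric space $X$ a \emph{limit of} a topological space $P$ if some sequence of length spaces homeomorphic to $P$ converges to $X$ in the Gromov-Hausdorff sense. For manifolds two opposite kinds of behaviour are known. A closed connected smooth manifold of dimension at least three has every simply connected compact ANR with a length metric among its limits \cite{FO95}. The limits of a compact surface, in contrast, are at most 2-dimensional and locally simply connected, and they are assembled from surfaces \cite{Dot24a,Dot24b}.

What are the limits of a polyhedron that is not a manifold? In particular, is the rigidity of surfaces shared by other 2-dimensional polyhedra? We show that a single edge lying in three triangles destroys it. In this paper polyhedra and surfaces are compact and connected, and $P$ always has more than one point. The \emph{book} is the union of three squares along a common edge.

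\begin{trm}\label{trm_topo}
For a polyhedron $P$ the following are equivalent:
\begin{itemize}
\item[1)] No subset of $P$ is homeomorphic to the book.
\item[2)] Every limit of $P$ is a limit of some surface.
\item[3)] Every limit of $P$ has covering dimension at most two.
\item[4)] Every limit of $P$ is locally simply connected.
\item[5)] Some simply connected compact length space is not a limit of $P$.
\end{itemize}
\end{trm}

The description of the limits needs a few terms. A point is a \emph{local cut point} if its removal disconnects one of its connected open neighborhoods. We call a polyhedron \emph{branched} if it has no local cut points and contains a copy of the book. A polyhedron $P$ without local cut points is either a surface or branched (Lemma \ref{lem_poly}). A continuous map is \emph{$\pi_1$-surjective} if it induces an epimorphism of fundamental groups. A \emph{polyhedral space} is a length space glued from finitely many Euclidean simplices along isometric faces.

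\begin{mtrm}
Let $P$ be a branched polyhedron. For a compact length space $X$ the following are equivalent:
\begin{itemize}
\item[1)] $X$ is a limit of $P$.
\item[2)] $X$ is the Gromov-Hausdorff limit of polyhedral spaces homeomorphic to $P$.
\item[3)] Every polyhedron that receives a $\pi_1$-surjective map from $X$ also receives a $\pi_1$-surjective map from $P$.
\end{itemize}
\end{mtrm}

\begin{cor}\label{cor_main}
Let $P$ be a branched polyhedron and $X$ a compact length space.
\begin{itemize}
\item[1)] If $X$ is simply connected, then it is a limit of $P$.
\item[2)] If $X$ is an ANR, then it is a limit of $P$ exactly when there is a $\pi_1$-surjective map $P\to X$. For $\dim P=2$ this means that $\pi_1(X)$ is a quotient of $\pi_1(P)$.
\item[3)] Every branched polyhedron homotopy equivalent to $P$ has the same limits as $P$.
\end{itemize}
\end{cor}

Thus the book and the 3-sphere have the same limits. A closed connected Riemannian manifold of dimension at least three is a limit of piecewise flat metrics on the 2-skeleton of any one of its triangulations.

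Local cut points are handled by cutting. Triangulate $P$ and replace every vertex with disconnected link by one copy for each component of the link. We call these copies \emph{marks}, and the components of the new complex \emph{pieces}. Each piece is an interval, a surface or a branched polyhedron. A \emph{marked limit} of a piece is a limit together with the limit positions of the marks, which may coincide.

\begin{trm}\label{trm_pieces}
Let $P$ be a polyhedron with pieces $P_1,\ldots,P_k$. The limits of $P$ are exactly the metric gluings of marked limits of $P_1,\ldots,P_k$ in which marks coming from the same vertex of $P$ are identified. If $P_i$ is branched, or a surface without marks on its boundary, then every limit of $P_i$, with any choice of the marks, is a marked limit of $P_i$.
\end{trm}

Together with the Main Theorem and \cite{Dot24a}, this lists the limits of every polyhedron whose surface pieces are closed. For surface pieces with boundary it is only a reduction: we do not describe their marked limits.

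The closest earlier work is the following. Limits of spheres and discs go back to Whyburn \cite{Why35}. Dott treated closed surfaces \cite{Dot24a} and then surfaces with boundary of fixed Euler characteristic \cite{Dot24b}. Without a bound on the topology, surfaces approximate every compact length space \cite{Cas92}. For closed smooth manifolds of dimension at least three, Corollary \ref{cor_main} is essentially due to Ferry and Okun \cite{FO95}, in combination with Walsh's work on monotone maps \cite{Wal75}. These methods need a domain of dimension at least three. For branched 2-dimensional polyhedra we know of no earlier result, not even on whether the limits are finite-dimensional. It is classical that the book contains every finite graph \cite{Atn68}, but such an embedding gives no control over the rest of the pages.

Our construction resembles the idea by which \cite{Dot24b} deals with boundaries: a surface is viewed as its double, folded along the mirror line. There the fold is an auxiliary map, and closed surfaces cannot carry it out themselves; spheres never converge to a disc. We show that a third page can carry it out along any finite family of disjoint segments. We then pleat $P$ like an iterated double and sew neighboring sheets together by such folds. This approximates $P\times[0,1]$, and the extra dimension lets us imitate the folding of graphs introduced by Stallings \cite{Sta83}. The plan of raising the dimension first and adding cells afterwards is familiar from the theory of monotone and $UV^k$-maps of manifolds \cite{Kel57,Fer94}. The use of finitely many point identifications in Theorem \ref{trm_pieces} is modelled on \cite{Dot24a,Dot24b}.

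Section 2 collects the tools, among them a way to pass from open covers to metrics. Section 3 proves the necessary conditions on limits and the first part of Theorem \ref{trm_topo}. Section 4 constructs the approximations and completes all proofs.

\section{Preliminaries}
All complexes are finite, simplicial and, except for links, connected. We write $|K|$ for the underlying space of $K$ and $K^1$ for its 1-skeleton.

\subsection{Gromov-Hausdorff Convergence}
Our general reference is \cite{BBI01}. A \emph{marked} space carries a finite, possibly empty, indexed family of points. Marked compact metric spaces converge if they can be placed isometrically in one compact metric space so that the spaces converge in the Hausdorff sense and each mark converges. Metric gluings of finitely many compact length spaces along marks are always assumed to be connected. Such a gluing is a length space homeomorphic to the topological quotient.

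\begin{lem}\label{lem_glue}
Metric gluing along a fixed equivalence relation on the indices of the marks is continuous under marked convergence.
\end{lem}
\begin{proof}
A shortest chain needs to jump within each equivalence class at most once. So a distance in the gluing is the minimum of a fixed finite list of sums, whose terms are distances inside the given spaces between marks and the two given points.
\end{proof}

The next lemma is the usual approximation by graphs, with the nerve added.

\begin{lem}\label{lem_nerve}
Let $(X,d)$ be a compact length space and $\varepsilon>0$. There is a complex $R$ whose vertex set is an $\varepsilon$-net in $X$ such that:
\begin{itemize}
\item[1)] Every edge $vw$ satisfies $d(v,w)<\varepsilon$. With these edge lengths, the path metric of $R^1$ differs from $d$ by at most $\varepsilon$ on the vertices.
\item[2)] There is a $\pi_1$-surjective map $X\to|R|$.
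\end{itemize}
\end{lem}
\begin{proof}
Take a finite $\delta$-net with $\delta<\varepsilon/4$, and let $R$ be the nerve of the open balls $U_v$ of radius $\varepsilon/2$ around its points. Two vertices are adjacent exactly when their distance is less than $\varepsilon$. Cut a geodesic between two vertices into at most $2\operatorname{diam}(X)/\varepsilon+1$ parts of length at most $\varepsilon/2$, and move the division points into the net. This produces an edge path and costs at most $2\delta$ per part. Hence 1) holds for small $\delta$.

A partition of unity gives a map $\Phi\colon X\to|R|$ sending $U_v$ into the open star of $v$. Given an edge loop $v_0,\ldots,v_m$, join consecutive vertices by geodesics of $X$. The point $\Phi(v_i)$ lies in the open star of $v_i$. The geodesic from $v_i$ to $v_{i+1}$ is mapped into the union of their open stars, which is simply connected. So $\Phi$ maps this loop to a loop homotopic to the edge loop.
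\end{proof}

\subsection{Limits of Surfaces}
We use two results of Dott. They are needed only for Theorem \ref{trm_topo}.

\begin{prop}[{\cite[Theorem 1.1 and Section 4.2]{Dot24b}}]\label{prop_dott}\mbox{}
\begin{itemize}
\item[1)] Every limit of a surface has covering dimension at most two and is locally simply connected.
\item[2)] Let $S_1,S_2$ be surfaces with length metrics. A metric wedge sum of $S_1$ and $S_2$ is a Gromov-Hausdorff limit of length surfaces of Euler characteristic $\chi(S_1)+\chi(S_2)-2$. The metric quotient identifying two points of $S_1$ is a Gromov-Hausdorff limit of length surfaces of Euler characteristic $\chi(S_1)-2$.
\end{itemize}
\end{prop}

\subsection{Topology of Polyhedra}
An edge is \emph{branching} if its link, as a topological space, has at least three points. This includes every edge of a 3-simplex.

\begin{lem}\label{lem_poly}
Let $K$ be any triangulation of $P$.
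\begin{itemize}
\item[1)] $P$ has no local cut points if and only if no edge is a maximal simplex and all vertex links are connected.
\item[2)] Suppose $P$ has no local cut points and $S\subset P$ is connected. Then any two maximal simplices meeting $S$ are joined by a chain of maximal simplices meeting $S$ in which neighbors share an edge.
\item[3)] $P$ contains a copy of the book if and only if $K$ has a branching edge. If there are neither local cut points nor branching edges, then $P$ is a surface.
\end{itemize}
\end{lem}
\begin{proof}
1) An interior point of a $k$-simplex with link $L$ has cone neighborhoods over the join $S^{k-1}*L$. This join is disconnected exactly when $k=0$ and $L$ is disconnected, or $k=1$ and $L$ is empty.

2) If $S$ is a vertex, this is the connectedness of its link. If $S$ is any other point, all simplices containing it share an edge. In general the chain classes therefore divide $S$ into finitely many disjoint relatively closed sets, so there is only one class.

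3) Three points in the link of an edge give three pages along it. If no edge is branching, then $\dim K\le2$ and each edge lies in at most two triangles. Removing the vertices then leaves manifolds with boundary of dimension at most two. Any book contains a smaller one avoiding a given finite set, and by invariance of domain the book does not embed in such a manifold. Moreover the vertex links are graphs of degree at most two, so without local cut points they are arcs or circles.
\end{proof}

\subsection{Patterns and Contractions}
A \emph{Peano space} is a compact, connected and locally connected metrizable space. A \emph{pattern} of a Peano space is a finite indexed cover by non-empty connected open sets. Every compact subset of a connected open set $U$ lies in a subcontinuum of $U$. Hence every pattern $(U_i)$ has a \emph{core}, by which we mean continua $C_i\subset U_i$ such that their interiors cover the space, $C_i$ contains all marks lying in $U_i$, and the interiors of $C_i$ and $C_j$ meet whenever $U_i$ and $U_j$ do.

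\begin{defi}
Let $Y$ and $Z$ be Peano spaces with marks $(y_m)$ and $(z_m)$. We write $Y\succeq Z$ if for every pattern $(U_i)$ of $Z$ there is a pattern $(W_i)$ of $Y$, with the same index set, such that
\[
W_i\cap W_j\neq\emptyset\iff U_i\cap U_j\neq\emptyset
\qquad\text{and}\qquad z_m\in U_i\Longrightarrow y_m\in W_i .
\]
\end{defi}

This relation is transitive. A \emph{monotone} map is a continuous surjection with connected fibers. Under such a map of compact metric spaces, connected sets have connected preimages \cite{Why42}.

\begin{lem}\label{lem_dom}
Each of the following conditions implies $Y\succeq Z$. The maps are assumed to preserve the marks.
\begin{itemize}
\item[1)] There is a monotone map $Y\to Z$.
\item[2)] There are Peano spaces $Y_n$ with $Y\succeq Y_n$ and continuous maps $f_n\colon Y_n\to Z$ with this property: every open neighborhood $U$ of a point $z\in Z$ contains an open neighborhood $V$ of $z$ such that, for all large $n$, the set $f_n^{-1}(V)$ is non-empty and lies in one component of $f_n^{-1}(U)$.
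\end{itemize}
\end{lem}
\begin{proof}
For 1) take preimages. In case 2), each non-empty open set meets the image of $f_n$ for large $n$. Let $(U_i)$ be a pattern of $Z$ with core $(C_i)$. Cover $C_i$ by finitely many sets $V$ belonging to $U=U_i$ and to points of $C_i$. Their intersection graph is connected, and for large $n$ each non-empty intersection of two of them meets the image of $f_n$. So $f_n^{-1}(C_i)$ lies in one component $W_i$ of $f_n^{-1}(U_i)$. For large $n$, the sets $W_i$ form a pattern of $Y_n$ with the required intersections and marks. Now use $Y\succeq Y_n$.
\end{proof}

A \emph{graph map} between simple graphs sends vertices to vertices, and adjacent vertices to equal or adjacent ones. It is a \emph{contraction} if it is onto on vertices and on edges, and the preimage of each vertex spans a connected subgraph. Compositions of contractions are contractions.

\begin{lem}\label{lem_contr}
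Let $P$ be a polyhedron with $P\succeq|K|$, where the marks of $K$ are vertices. Then there are a triangulation $T$ of $P$ and a contraction $g\colon T^1\to K^1$ preserving the marks.
\end{lem}
\begin{proof}
For a simplex $\tau$ of $K$, let $U_\tau$ be the open star of its barycenter in the barycentric subdivision. These sets form a pattern, and two of them meet exactly when one simplex is a face of the other. Let $(W_\tau)$ be a corresponding pattern of $P$, with core $(C_\tau)$. Take a triangulation $T$ having the marks among its vertices, and let $T_\tau$ be the union of the closed simplices meeting $C_\tau$. If $T$ is fine enough, then $T_\tau\subset W_\tau$. So the $T_\tau$ are connected subcomplexes covering $T$, with the same pairwise intersections as the $U_\tau$.

We define $g$ by induction on $\dim\tau$, so that the vertices of $T_\tau$ go to vertices of $\tau$. For a vertex $v$ put $g=v$ on $T_v$. The complexes $T_\tau$ with $\dim\tau=k>0$ are pairwise disjoint. Each contains vertices where $g$ is already defined. These lie in complexes belonging to proper faces of $\tau$, so their values are vertices of $\tau$. Extend $g$ over $T_\tau$ by repeatedly copying a value along an edge of $T_\tau$ to a vertex that has none.

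Every edge of $T$ lies in some $T_\tau$, so $g$ is a graph map. By construction it preserves the marks and has connected vertex preimages. For an edge $e=vw$, the connected complex $T_e$ carries exactly the values $v$ and $w$, so one of its edges is mapped onto $e$.
\end{proof}

\begin{lem}\label{lem_metric}
Let $g\colon T^1\to H$ be a contraction, where the edges of $H$ have lengths in $(0,\varepsilon]$. Then $|T|$ carries the metric $d$ of a polyhedral space such that
\[
d_H(g(u),g(v))\le d(u,v)\le d_H(g(u),g(v))+\varepsilon
\]
for all vertices $u,v$, and the vertices form a $c\varepsilon$-net. Here $c$ depends only on $\dim T$.
\end{lem}
\begin{proof}
Give each edge that is not collapsed the length of its image. Give the collapsed edges positive lengths of total sum at most $\varepsilon$. Then the inequalities hold in $T^1$.

We add the higher cells without creating shortcuts. Suppose that the $k$-skeleton, $k\ge1$, is a polyhedral space whose closed cells have intrinsic diameter at most $c_k\varepsilon$. The boundary $S$ of a $(k+1)$-simplex then has intrinsic diameter at most $h=2c_k\varepsilon$. Subdivide $S$ into Euclidean simplices of circumradius less than $h$. This is possible because edgewise subdivisions produce only finitely many shapes up to scale \cite{EG00}. Attach the cylinder $S\times[0,h]$ along $S\times\{0\}$. Close its top by Euclidean pyramids over these simplices, with a common apex and lateral edges of length $h$.

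The result is a $(k+1)$-cell of intrinsic diameter at most $4h$. A path in it with endpoints on $S$ either stays in the cylinder and projects to a path in $S$ that is no longer, or has length at least $2h$. So the previous distances are unchanged, and we may take $c_{k+1}=8c_k$.
\end{proof}

\section{The Limit Spaces}
Here we derive the restrictions that a limit has to satisfy.

\subsection{Maps to Polyhedra}
The first one comes from a standard approximation of loops.

\begin{prop}\label{prop_nec}
Let $X$ be a limit of a polyhedron $P$, and let $F\colon X\to Q$ be a $\pi_1$-surjective map to a polyhedron. Then there is a $\pi_1$-surjective map $P\to Q$.
\end{prop}
\begin{proof}
Realize the convergence $P_n\to X$ of length spaces homeomorphic to $P$ inside one compact metric space. Since $Q$ is a Euclidean neighborhood retract, $F$ extends to a neighborhood of $X$, and this contains $P_n$ for large $n$. Choose loops $\alpha_1,\ldots,\alpha_m$ in $X$ with a common base point whose images generate $\pi_1(Q)$. Move the points of finer and finer subdivisions of $\alpha_i$ into $P_n$ and join them by geodesics of $P_n$. This gives loops $\alpha_{i,n}$ in $P_n$, with a common base point, converging uniformly to $\alpha_i$. For large $n$, the straight homotopy followed by the retraction onto $Q$ joins $F\circ\alpha_{i,n}$ to $F\circ\alpha_i$. The track of the base point does not depend on $i$. Hence $F|_{P_n}$ is $\pi_1$-surjective.
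\end{proof}

\subsection{Cutting into Pieces}
\begin{prop}\label{prop_cut}
The limits of a polyhedron $P$ are exactly the metric gluings of marked limits of its pieces, as in Theorem \ref{trm_pieces}.
\end{prop}
\begin{proof}
Gluing length metrics on the pieces gives a length metric on $P$. So all the stated gluings are limits of $P$ by Lemma \ref{lem_glue}.

Conversely, a length metric on $P$ defines a length metric on each piece, by measuring paths after projection to $P$. This metric induces the given topology. Indeed, away from the marks the projection is a local homeomorphism and short geodesics lift. A short geodesic ending at a split vertex runs in one component of its punctured open star, so it lifts as well. Different copies of one vertex have positive distance, because a path between them has to leave the open star. A geodesic of $P$ meets each split vertex at most once. Therefore $P$ is the metric gluing of its pieces.

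Consider points of a piece with mutual distances at least $3\varepsilon$. At most one of them is within $\varepsilon$ of any given mark. The remaining ones project to points with mutual distances at least $\varepsilon$, since a shorter geodesic starting at such a point would lift. Along a convergent sequence of length metrics on $P$, the pieces are thus uniformly totally bounded. Being connected, they also have uniformly bounded diameters. By Gromov's compactness theorem a subsequence of the marked pieces converges, and Lemma \ref{lem_glue} identifies the limit of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trm_topo} (Part I)]
Assume 1). By Lemma \ref{lem_poly} all pieces are intervals or surfaces. An interval is a limit of the 2-sphere. So by Proposition \ref{prop_cut}, every limit of $P$ arises from limits of surfaces by finitely many wedge sums and identifications of two points. Both operations preserve the property of being a limit of some surface. This follows from Lemma \ref{lem_glue}, Proposition \ref{prop_dott} and a diagonal argument, as only finitely many surfaces have a given Euler characteristic. Hence 2) holds.

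By Proposition \ref{prop_dott}, 2) implies 3) and 4). The Euclidean 3-ball shows that 3) implies 5). The cone over the Hawaiian earring is a contractible Peano space that is not locally simply connected. Like every Peano space it carries a length metric \cite{Bin49}, so 4) implies 5).
\end{proof}

\section{Approximation by Branched Polyhedra}
We now construct the approximating spaces. The marks of a branched polyhedron are assumed to be distinct, and to be vertices of every triangulation we use.

\subsection{Folding Arcs}
A \emph{stitch} of a complex is a non-degenerate closed straight segment in the interior of a maximal simplex. To \emph{fold} it means to identify any two of its points that are symmetric about its midpoint. The next proposition is the place where the third page enters.

\begin{prop}\label{prop_fold}
Let $K$ triangulate a branched polyhedron $P$, and let $P'$ be the quotient obtained by folding finitely many disjoint stitches. Then there is a monotone map $q\colon P\to P'$ which agrees with the quotient map on the vertices of $K$.
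\end{prop}
\begin{proof}
We choose disjoint closed neighborhoods $N$ of the stitches, avoiding the vertices. On each we construct a monotone map onto the folded neighborhood which fixes the frontier. Outside these neighborhoods $q$ is the quotient map. For $r>0$ and a compact space $L$ put
\[
\Delta_r=\{(u,s)\in\mathbb R^2: s\ge0,\ |u|+s\le r\},\qquad
N(L,r)=(L\times\Delta_r)/\!\sim,
\]
where $(\ell,u,0)\sim(\ell',u,0)$. We call $\{\ell\}\times\Delta_r$ a \emph{page}, the set $s=0$ the \emph{spine}, and the set $|u|+s=r$ the \emph{rim}.

\smallskip\noindent
\emph{Step 1: Stitches in simplices of dimension $k\ge3$.}
The stitch has arbitrarily thin neighborhoods of the form $N(S^{k-2},2)$, in which it is the part $|u|\le1$ of the spine and its reflection is $u\mapsto-u$. For $(u,s)\in\Delta_1$ let $q(\ell,u,s)$ be the class of the spine points $\pm(1-s)$. Elsewhere keep $\ell$ and $u$, and stretch the range
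\[
\max\{1-|u|,0\}\le s\le 2-|u|
\]
affinely onto $[0,2-|u|]$. The two rules agree on $|u|+s=1$, and the rim is fixed. The map is onto. Its only non-trivial fibers are the sets $S^{k-2}\times[s-1,1-s]\times\{s\}$ for $0<s\le1$ and the stitch itself. They are connected since $k\ge3$.

\smallskip\noindent
\emph{Step 2: Neighborhoods of the other stitches.}
Let $\Sigma$ be the union of the open maximal triangles and of the open edges whose link has exactly two points. It is a 2-manifold and is open in $P$. Every component of $\Sigma$ contains a triangle with a branching edge. To see this, follow a chain as in Lemma \ref{lem_poly} from a triangle of the component to a maximal simplex containing a branching edge. The chain stays in the component until it crosses a branching edge.

We can therefore extend the stitches in $\Sigma$ to disjoint piecewise linear arcs as follows: each arc $A$ starts at an interior point $b$ of a branching edge, otherwise runs in $\Sigma$, and ends with its stitch. The arcs can be chosen one after another, because neither the stitches nor the slits formed by earlier arcs disconnect a component of $\Sigma$.

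Let $L$ be the link of the edge containing $b$. The triangle in which $A$ starts determines an isolated point $p\in L$. Take a small neighborhood of $b$ of the form $N(L,r)$, and enlarge its page $p$ by a thin band around $A$. The enlarged page is a disc, and $A$ joins its boundary to an interior point. By the Schoenflies theorem we may identify this neighborhood with $N(L,4)$ so that
\[
A=\{(p,0,s):0\le s\le3\},
\]
the stitch is the part $1\le s\le3$, and its reflection is $s\mapsto4-s$. The frontier lies in the rim. For $t\in[0,2]$ let $a(t)$ be the class of $(p,0,t)$ in the folded space. Thus $a$ parametrizes the image of $A$ injectively, and $a(0)=b$.

\smallskip\noindent
\emph{Step 3: The map on $N(L,4)$.}
Define $\kappa\colon\Delta_4\to\Delta_4$ to be $0$ on $\Delta_3$, and
\[
\kappa(u,s)=\frac{4(r-3)}{r}\,(u,s)\qquad\text{for } r=|u|+s\in[3,4].
\]
Cutting $\Delta_4$ open along $\{0\}\times[0,3]$ gives a closed disc, and every homeomorphism between the boundaries of two discs extends. Hence there is a continuous surjection $\mu\colon\Delta_4\to\Delta_4$ with these properties:
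\begin{itemize}
\item $\mu(u,0)=(0,3-|u|)$ for $|u|\le3$;
\item $\mu=\kappa$ on the rest of the boundary of $\Delta_4$;
\item $\mu$ maps the complement of $[-3,3]\times\{0\}$ bijectively onto the complement of $\{0\}\times[0,3]$.
\end{itemize}
On the page $p$, let $q(p,u,s)$ be the class of $(p,\mu(u,s))$. The spine point $u\in[-3,3]$ is then sent to $a(z(u))$, where
\[
z(u)=2-\bigl|1-|u|\bigr|.
\]
We extend $z$ to $\Delta_3$ in two ways:
\[
F^+(u,s)=z(|u|+s),\qquad F^-(u,s)=\max\{z(u)-s,0\}.
\]
Since $z$ is even and 1-Lipschitz, we have $0\le F^-\le F^+\le2$. Both functions equal $z$ for $s=0$ and vanish for $|u|+s=3$.

The edge is branching, so the compact set $L'=L\setminus\{p\}$ has at least two points. Choose a continuous function $\theta\colon L'\to[0,2]$ that takes both values $0$ and $2$. For $\ell\in L'$ put
\[
F_\ell=\min\{\max\{\theta(\ell),F^-\},F^+\},\qquad
q(\ell,u,s)=
\begin{cases}
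a(F_\ell(u,s)),&(u,s)\in\Delta_3,\\
(\ell,\kappa(u,s)),&\text{otherwise.}
\end{cases}
\]
The definitions agree on the spine and along $|u|+s=3$. So $q$ is a continuous surjection fixing the rim.

\smallskip\noindent
\emph{Step 4: The fibers.}
A point outside $a([0,2])$ has exactly one preimage. The fiber over $a(c)$ is the union of the level sets $\{F_\ell=c\}$, $\ell\in L'$. It meets the spine in
\[
Z_c=\{\pm(3-c)\}\ \text{ if }c<1,\qquad
Z_c=\{\pm(3-c),\pm(c-1)\}\ \text{ if }c\ge1 .
\]
The set $\{F^+=c\}$ consists of the paths $|u|+s=r$ with $z(r)=c$, and such a path joins the spine points $r$ and $-r$. For $c>0$ the set $\{F^-=c\}$ consists of the graphs $s=z(u)-c$ over the components of $\{z\ge c\}$. They end in $Z_c$, and for $c\ge1$ one of them contains both $c-1$ and $3-c$. Each point of $\{F^-=0\}$ can be moved upwards within this set to the path $|u|+s=3$. So every point of $\{F^\pm=c\}$ is joined to $Z_c$ inside that set. Next,
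\[
\{F_\ell=c\}=
\begin{cases}
\{F^-=c\},&\theta(\ell)<c,\\
\{F^-\le c\le F^+\},&\theta(\ell)=c,\\
\{F^+=c\},&\theta(\ell)>c.
\end{cases}
\]
The middle set contains the other two. Starting in it and decreasing $s$, we reach one of the other two before leaving it, at the latest when $s=0$. Hence every point of the fiber is joined to $Z_c$ inside the fiber.

Finally, a page with $\theta(\ell)=2$ has $F_\ell=F^+$ and joins each $u\in Z_c$ to $-u$. A page with $\theta(\ell)=0$ has $F_\ell=F^-$ and, for $c\ge1$, joins $c-1$ to $3-c$. So the fiber is connected.
\end{proof}

\subsection{Iterated Doubles}
Let $w(t)=\operatorname{dist}(t,2\mathbb Z)$. This function exhibits the line as an iterated double of $[0,1]$: it is invariant under the reflection in every integer. We use it to pleat $P$.

\begin{prop}\label{prop_prod}
If $P$ is branched, then $P\succeq P\times[0,1]$, where the marks of the product are those of $P\times\{0\}$.
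\end{prop}
\begin{proof}
Fix a metric on $P$. For $\delta\in(0,1/2)$ take a triangulation of mesh less than $\delta$. Let $\varphi\colon P\to\mathbb R$ be affine on its simplices, with pairwise distinct even integers as values at the vertices. Put $h=w\circ\varphi$. Then $h$ vanishes at the vertices and maps every edge onto $[0,1]$.

Let $\tau$ be a maximal simplex and $\varphi(\tau)=[\alpha,\beta]$. Choose a segment in the interior of $\tau$ on which $\varphi$ runs through $[\alpha+\delta,\beta-\delta]$. As $\dim\tau\ge2$, a small translation preserving $\varphi$ gives a second such segment, disjoint from the first. For each integer $j\in(\alpha,\beta)$ take the subsegment on which
\[
j-1+\delta\le\varphi\le j+1-\delta,
\]
using the first segment for even $j$ and the second for odd $j$. These are disjoint stitches, and $h$ is invariant under their reflections. Let $P_\delta$ be obtained by folding all of them, in all maximal simplices. Proposition \ref{prop_fold} and Lemma \ref{lem_dom} give $P\succeq P_\delta$.

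By Tietze's theorem there is a continuous map $\rho\colon P\to P$ that sends each maximal simplex into itself, fixes its boundary, and is constant on each stitch. The pair $(\rho,h)$ descends to a map
\[
f_\delta\colon P_\delta\to P\times[0,1]
\]
preserving the marks. We verify condition 2) of Lemma \ref{lem_dom} as $\delta\to0$.

Let $J\subset[0,1]$ be an interval meeting $[\delta,1-\delta]$, and write $\tau_J=\tau\cap h^{-1}(J)$. This set is the union of the non-empty convex sets
\[
\tau_J\cap\varphi^{-1}([i,i+1]),\qquad i=\alpha,\ldots,\beta-1.
\]
Folding the stitch with $j=i+1$ identifies a point of the $i$-th set with a point of the next one. So $\tau_J$ has connected image in $P_\delta$. If two maximal simplices share an edge, their sets $\tau_J$ meet on that edge. For a connected set $S\subset P$, let $E(S,J)$ be the image in $P_\delta$ of the union of all $\tau_J$ with $\tau\cap S\ne\emptyset$. By Lemma \ref{lem_poly} it is connected.

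Now let $U$ be an open neighborhood of $(x,t)$. It contains a product $U_0\times J$ of open neighborhoods, with $J$ an interval. Choose open sets $V_0\ni x$ and $S$, with $S$ connected, such that $\overline{V_0}\subset S$ and $\overline S\subset U_0$. The map $\rho$ moves points by less than $\delta$. So for small $\delta$,
\[
\emptyset\ne f_\delta^{-1}(V_0\times J)\subset E(S,J)\subset f_\delta^{-1}(U).
\]
The first set is non-empty because a maximal simplex through $x$ lies in $V_0$ and $h$ takes the value $t$ on it. Thus $V=V_0\times J$ has the required property.
\end{proof}

\begin{cor}\label{cor_disc}
Let $|K|$ be branched. Let the complex $K'$ be the union of $K$ and a triangulated disc $D$, where $A=K\cap D$ is a non-degenerate arc in $\partial D$. Then $|K'|$ is branched and $|K|\succeq|K'|$.
\end{cor}
\begin{proof}
The link in $K'$ of a vertex of $A$ is the union of two connected links with a common vertex. The other vertex links are those of $K$ or $D$, and no edge is maximal. So $|K'|$ is branched.

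Relative to $|K|$, the space $|K'|$ is homeomorphic to $(|K|\times\{0\})\cup(A\times[0,1])$. Go through the simplices $\tau$ of $K$ not contained in $A$, in order of decreasing dimension. Each time project $\tau\times[0,1]$ onto $(\tau\times\{0\})\cup(\partial\tau\times[0,1])$ from the point at height $2$ over the barycenter of $\tau$. Each step is a retraction whose fibers are points or segments. The composition is a monotone map $|K|\times[0,1]\to|K'|$ preserving the marks. Now apply Proposition \ref{prop_prod} and Lemma \ref{lem_dom}.
\end{proof}

\subsection{Folding Graphs}
The following argument adapts the folding method of Stallings \cite{Sta83}. Where that method identifies two edges, we span a triangle between them.

\begin{prop}\label{prop_graph}
Let $P$ be branched, and let $R$ be a complex admitting a $\pi_1$-surjective map $P\to|R|$. Choose arbitrary vertices of $R$ as its marks. Then there are a complex $K$ with $P\succeq|K|$ and a contraction $K^1\to R^1$ preserving the marks.
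\end{prop}
\begin{proof}
After a homotopy the map preserves the marks. By simplicial approximation we may take it to be a simplicial map $g\colon K\to R$ with $|K|=P$. We enlarge $K$ by finitely many applications of Corollary \ref{cor_disc}, so that the relation $P\succeq|K|$ persists.

First we make $g\colon K^1\to R^1$ onto and $\pi_1$-surjective. Fix an edge $oo'$ of $K$. Choose edge loops $c_1,\ldots,c_m$ at $g(o)$ that generate $\pi_1(R^1)$ and together traverse all of $R^1$. For each $i$ there is an edge loop $\gamma_i$ at $o$ such that $g(\gamma_i)$ is homotopic to $c_i$ in $|R|$. Consider the loop that passes through $g(o),g(o'),g(o)$, then follows $c_i$, and then follows $g(\gamma_i)$ backwards. We allow stationary steps, so that it has at least three steps. It is contractible in $|R|$. By relative simplicial approximation \cite{Zee64}, it is the boundary of a simplicial map from a triangulated disc $D_i$ to $R$. Attach $D_i$ to $K$ by identifying its first boundary edge with $oo'$, and extend $g$. The image of $\pi_1(K^1)$ now contains $g(\gamma_i)$ and $c_i\,g(\gamma_i)^{-1}$, hence $c_i$.

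Next we repeat the following move as long as possible. Suppose $a,b,c$ are distinct vertices on which $g$ takes at most two values, and that $ab$ and $ac$ are edges but $bc$ is not. Then add the edge $bc$ and the triangle $abc$. The map $g$ remains a graph map. The process ends because no vertices are added.

Call two vertices \emph{equivalent} if they are joined by an edge path on which $g$ is constant. Let $a,a'$ be equivalent, and let $ab$ and $a'c$ be edges with $g(b)=g(c)\ne g(a)$. Since no move is possible, $b$ is adjacent to each successive vertex of such a path from $a$ to $a'$. For the same reason $b$ and $c$ are then equal or adjacent, so they are equivalent.

Let $G$ be the simple graph of equivalence classes, in which two distinct classes are adjacent if an edge joins them. We have just shown that the induced map $\bar g\colon G\to R^1$ is locally injective. It is $\pi_1$-surjective because $g$ factors through it.

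Suppose $\bar g(x)=\bar g(y)$, and let $\beta$ be a reduced edge path from $x$ to $y$. By $\pi_1$-surjectivity there is a reduced loop $\beta'$ at $x$ whose image is homotopic to $\bar g(\beta)$ relative to the endpoints. Both images are reduced, so they coincide. Local injectivity gives $\beta=\beta'$, and hence $x=y$. The preimage under $g$ of each vertex is therefore a single class, and $g$ is a contraction.
\end{proof}

\subsection{The General Case}
\begin{trm}\label{trm_appr}
Let $P$ and $P'$ be marked polyhedra, where $P'$ is branched and $P\succeq P'$. Let $X$ be a compact length space satisfying statement 3) of the Main Theorem for $P'$, with arbitrary marks. Then $X$ is the marked Gromov-Hausdorff limit of polyhedral spaces homeomorphic to the marked polyhedron $P$.
\end{trm}
\begin{proof}
Given $\varepsilon>0$, take $R$ from Lemma \ref{lem_nerve} and mark vertices within $\varepsilon$ of the marks of $X$. By assumption there is a $\pi_1$-surjective map $P'\to|R|$. Proposition \ref{prop_graph} gives a complex $K$ with $P\succeq P'\succeq|K|$ and a contraction $K^1\to R^1$. Composing with the contraction from Lemma \ref{lem_contr}, we obtain a triangulation $T$ of $P$ and a contraction $g\colon T^1\to R^1$ preserving the marks.

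Give $P$ the metric of Lemma \ref{lem_metric}. The vertices of $T$ form a $c\varepsilon$-net, where $c$ depends only on $\dim P$. The map $g$ sends them onto an $\varepsilon$-net in $X$, with distortion at most $2\varepsilon$. It sends each mark to within $\varepsilon$ of the corresponding mark of $X$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Statement 2) implies 1) trivially, and 1) implies 3) by Proposition \ref{prop_nec}. Theorem \ref{trm_appr} with $P'=P$ shows that 3) implies 2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
A $\pi_1$-surjective map $P\to X$ gives statement 3) of the Main Theorem by composition. If $X$ is simply connected, a constant map will do. Conversely, a compact ANR is homotopy equivalent to a compact polyhedron \cite{Wes77}. Applying statement 3) to this polyhedron yields a $\pi_1$-surjective map $P\to X$. If $\dim P=2$, every homomorphism $\pi_1(P)\to\pi_1(X)$ is induced by a map. Finally, statement 3) depends only on the homotopy type of $P$.
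\end{proof}

\begin{proof}[Proof of Theorem \ref{trm_pieces}]
The first assertion is Proposition \ref{prop_cut}. For branched pieces the marks are arbitrary by Proposition \ref{prop_nec} and Theorem \ref{trm_appr}. For a surface piece, approximate the desired marks by distinct interior points of the converging surfaces. A homeomorphism of the surface carries the given interior marks to these points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trm_topo} (Part II)]
It remains to show that 5) implies 1). Suppose $P$ contains the book, and let $e$ be a branching edge with link $L$. The frontier of the open star of $e$ is the connected set $\partial e*L$. So the complement of this open star is connected. Collapsing it to a point gives a monotone map from $P$ onto the suspension of $\partial e*L$, which is $P'=S^1*L$.

In the join triangulation of $P'$ all vertex links are connected, no edge is maximal, and the edges of $S^1$ have link $L$. Hence $P'$ is branched, and $P\succeq P'$. Every simply connected compact length space satisfies statement 3) of the Main Theorem for $P'$. By Theorem \ref{trm_appr} it is a limit of $P$, so 5) fails.
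\end{proof}

\begin{thebibliography}{Dot24b}
\bibitem[Atn68]{Atn68} G. H. Atneosen, \emph{On the embeddability of compacta in $n$-books: intrinsic and extrinsic properties}, PhD thesis, Michigan State University, 1968.
\bibitem[Bin49]{Bin49} R. H. Bing, Partitioning a set, \emph{Bull. Amer. Math. Soc.} 55 (1949).
\bibitem[BBI01]{BBI01} D. Burago, Y. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.
\bibitem[Cas92]{Cas92} M. Cassorla, Approximating compact inner metric spaces by surfaces, \emph{Indiana Univ. Math. J.} 41 (1992).
\bibitem[Dot24a]{Dot24a} T. Dott, Gromov-Hausdorff limits of closed surfaces, arXiv:2208.13890.
\bibitem[Dot24b]{Dot24b} T. Dott, On the Gromov-Hausdorff limits of compact surfaces with boundary, arXiv:2407.01642.
\bibitem[EG00]{EG00} H. Edelsbrunner and D. R. Grayson, Edgewise subdivision of a simplex, \emph{Discrete Comput. Geom.} 24 (2000).
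\bibitem[Fer94]{Fer94} S. C. Ferry, Constructing $UV^k$-maps between spheres, \emph{Proc. Amer. Math. Soc.} 120 (1994).
\bibitem[FO95]{FO95} S. C. Ferry and B. L. Okun, Approximating topological metrics by Riemannian metrics, \emph{Proc. Amer. Math. Soc.} 123 (1995).
\bibitem[Kel57]{Kel57} L. V. Keldysh, Monotone mappings of a cube onto a cube of higher dimension, \emph{Mat. Sbornik} 41 (1957).
\bibitem[Sta83]{Sta83} J. R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983).
\bibitem[Wal75]{Wal75} J. J. Walsh, Monotone and open mappings on manifolds I, \emph{Trans. Amer. Math. Soc.} 209 (1975).
\bibitem[Wes77]{Wes77} J. E. West, Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk, \emph{Ann. of Math.} 106 (1977).
\bibitem[Why35]{Why35} G. T. Whyburn, On sequences and limiting sets, \emph{Fund. Math.} 25 (1935).
\bibitem[Why42]{Why42} G. T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc., 1942.
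\bibitem[Zee64]{Zee64} E. C. Zeeman, Relative simplicial approximation, \emph{Proc. Cambridge Philos. Soc.} 60 (1964).
\end{thebibliography}
\end{document}
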